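\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Exact asymptotics and the limit law\\ for cutting a random necklace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necklace with $km$ beads of each of $t$ types can always be shared fairly among $k$ thieves using $(k-1)t$ cuts. Let $X(k,t,m)$ be the least number of cuts needed when the beads are in random order. Alon, Elboim, Pach and Tardos found the order of magnitude of $\PP(X(2,t,m)=s)$ for fixed $t,s$ and large $m$.

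We obtain exact asymptotics, for any number of thieves. Put $s_*=(k-1)(t+1)/2$. We prove that $X(k,t,m)$ converges in distribution to the number of cuts needed to split a Brownian bridge, and that the support of the limit consists of all integers in $(s_*,(k-1)t]$. The probability that $X(k,t,m)=s$ is asymptotic to $c\,m^{s-s_*}$ for $k-1\le s<s_*$, and to $c/\log m$ for $s=s_*$, with a formula for $c$ in both cases. There is one exceptional family: for $t=3$, $k\ge3$ and $s=s_*$, the probability has order $1/\log^2m$ if $k\ne4$, and $1/\log^3m$ if $k=4$.
\vspace{0.2cm}

\noindent
{\bf AMS Subject classification:} 05D40, 60C05, 60F05\\
{\bf Keywords:} necklace, random walk, Brownian bridge, maximal inequality
\end{abstract}

\section{Introduction}

Consider an open necklace with $km$ beads of each of $t$ types. A partition of the beads among $k$ thieves is \emph{fair} if every thief receives $m$ beads of every type. Alon \cite{Al} proved that a fair partition can always be obtained with at most $(k-1)t$ cuts. Alon, Elboim, Pach and Tardos \cite{AEPT} asked how many cuts are needed when the order of the beads is uniformly random. As in their paper, we denote this number by $X=X(k,t,m)$. Throughout, $k,t\ge2$ are fixed, $m\to\infty$, and
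$$s_*=\frac{(k-1)(t+1)}2.$$

The main theorem of \cite{AEPT} concerns two thieves. It states that $\PP(X(2,t,m)=s)$ is $\Theta(m^{s-s_*})$ for $1\le s<s_*$, is $\Theta(1/\log m)$ for $s=s_*$, and is $\Theta(1)$ for $s_*<s\le t$. For general $k$, it is shown there that $X\ge s_*$ with high probability, and that $\PP(X(k,3,m)=2k-2)=O(1/\log m)$. These estimates do not decide whether $X$ has a limit distribution, even when $k=2$.

Our main result replaces each of the three estimates by an asymptotic formula, and it allows any number of thieves.

\begin{theo}\label{main}
Let $k-1\le s\le(k-1)t$ be an integer. In each of the following cases, $c=c(k,t,s)$ is a positive constant.
\begin{enumerate}
\item If $s<s_*$, then
$$\PP\big(X(k,t,m)=s\big)=(c+o(1))\,m^{s-s_*}.$$
\item If $s=s_*$, and $k=2$ or $t\ne3$, then
$$\PP\big(X(k,t,m)=s\big)=\frac{c+o(1)}{\log m}.$$
For $k=2$ and $t=2j+1$ we have $c=\frac{2^t}{j}\binom{j}{\lfloor j/2\rfloor}\big/\binom{2j}{j}$.
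\item If $s>s_*$, then
$$\PP\big(X(k,t,m)=s\big)=c+o(1).$$
\end{enumerate}
\end{theo}

For example, $\PP(X(2,3,m)=2)\sim4/\log m$ and $\PP(X(2,5,m)=3)\sim16/(3\log m)$, with natural logarithms. The constants in parts (1) and (2) are given in \eqref{c1} and \eqref{c2}.

To describe the constants in part (3), let $f:[0,1]\to\RR^{t-1}$ be continuous, with $f(0)=f(1)=0$. A \emph{splitting} of $f$ cuts $[0,1]$ into finitely many intervals and distributes them among $k$ thieves so that, for each thief, the lengths add up to $1/k$ and the increments of $f$ add up to $0$. Let $\chi(f)$ be the least number of cuts in a splitting of $f$.

\begin{theo}\label{limit}
Let $B$ be a Brownian bridge in $\RR^{t-1}$. Then $X(k,t,m)$ converges in distribution to $\chi(B)$. Moreover, $\PP(\chi(B)=s)>0$ exactly for the integers $s$ with $s_*<s\le(k-1)t$.
\end{theo}

The case excluded from part (2) behaves differently. Here we find the order of magnitude, but we do not prove that a leading constant exists.

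\begin{theo}\label{three}
For $k\ge3$,
$$\PP\big(X(k,3,m)=2k-2\big)=\begin{cases}\Theta(1/\log^2m)&\text{if }k\ne4,\\ \Theta(1/\log^3m)&\text{if }k=4.\end{cases}$$
\end{theo}

We record a partition by a graph whose vertices are the thieves and whose edges are the cuts. As in \cite{AEPT}, we compare the beads near the cuts with independent random walks, and we use second moments. Several other ideas come from earlier work. The sums over scales in Lemma~\ref{green} are a form of power counting for Feynman graphs \cite{We}. The use of Cairoli's inequality in Lemma~\ref{upper} follows Khoshnevisan and Xiao \cite{KX1,KX2}. The proof of part (2) builds on the decomposition of Dvoretzky and Erd\H os \cite{DE}, and on Lawler's idea \cite{La}, also used in \cite{AEPT}, of showing that a conditional Green function is concentrated. For Theorem~\ref{limit} we adapt L\'evy's proof that a planar Brownian path has zero area (see \cite{MP}), and the Solyanik estimate of Hagelstein and Parissis \cite{HP} for iterated maximal functions.

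Section~\ref{prelim} contains the estimates that are common to all cases. Section~\ref{few} treats $s\le s_*$, and Section~\ref{many} proves Theorem~\ref{limit}, which implies part (3) of Theorem~\ref{main}. The graphs that make the constants positive are constructed in Section~\ref{constr}. We end with some open problems.

We write $|\cdot|$ for the maximum norm and omit inessential rounding. Implied constants may depend on $k,t,s$ and on any parameter that has been fixed.

\section{Patterns and random walks}\label{prelim}

Put
$$n=ktm,\qquad d=t-1,\qquad\theta=\frac{t+1}2,\qquad\beta=\frac{d(k-1)}2,\qquad D=s-k+1.$$
Thus $s_*=\theta(k-1)$ and $D-\beta=s-s_*$.

\subsection{Patterns}

A \emph{pattern} with $s$ cuts is a word $w=w_0\dots w_s$ that uses exactly $k$ letters, the thieves, and in which consecutive letters differ. Words that differ by a renaming of the letters are identified. For integers $0=x_0<x_1<\dots<x_{s+1}=n$, the partition $(w,x)$ gives the beads $x_j+1,\dots,x_{j+1}$ to the thief $w_j$. It is \emph{balanced} if each share has $tm$ beads. Similarly, let $\Delta_w$ be the set of real vectors $0<\xi_1<\dots<\xi_s<1$ that give each thief total length $1/k$. It has dimension $D$.

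The multigraph $\Gamma_w$ has the thieves as vertices and the edge set $E=\{1,\dots,s\}$, where $e$ is directed from $w_{e-1}$ to $w_e$. For $y=(y_e)_{e\in E}$ with values in an abelian group, put
$$(\partial y)_v=\sum_{e\text{ leaves }v}y_e-\sum_{e\text{ enters }v}y_e.$$
We often use the following \emph{tree property}. Given a spanning tree $T$, a $k$-tuple $z$ with sum zero, and the values $y_e$ for $e\notin T$, there is exactly one choice of the remaining values for which $\partial y=z$. Two balanced partitions with pattern $w$ differ by an element of the lattice of circulations
$$L=\{h\in\ZZ^E:\partial h=0\},$$
which has rank $D$. Let $Q_R=\{h\in L:|h|\le R\}$.

For $F\subseteq E$, let $r(F)$ be the size of a largest forest in $F$, and put
$$\rho(F)=|F|-\theta\,r(F),\qquad\mu=\max_{F\subseteq E}\rho(F)\ge0.$$
Call $F$ a \emph{maximizer} if $\rho(F)=\mu$. Let $\lambda$ be the largest number for which there is a chain of maximizers $F^0\subsetneq\dots\subsetneq F^\lambda$. A maximizer has no bridge, since deleting a bridge increases $\rho$. A pattern, or a connected multigraph, is called
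\begin{itemize}
\item \emph{sparse} if the only maximizer is $\emptyset$, that is, if $\mu=\lambda=0$;
\item \emph{primitive} if the maximizers are exactly $\emptyset$ and $E$;
\item \emph{dense} if the only maximizer is $E$.
\end{itemize}
Since $\rho(E)=s-s_*$, these cases force $s<s_*$, $s=s_*$ and $s>s_*$, respectively. The next statement is proved in Section~\ref{constr}.

\begin{prop}\label{exist}
\begin{itemize}
\item[(i)] If $k-1\le s<s_*$, there is a sparse pattern with $s$ cuts.
\item[(ii)] If $s_*$ is an integer, and $k=2$ or $t\ne3$, there is a primitive pattern.
\item[(iii)] If $s_*<s\le(k-1)t$, there is a dense pattern with $s$ cuts such that $|F|\le t\,r(F)$ for all $F\subseteq E$.
\item[(iv)] If $t=3$ and $k\ge3$, the least value of $\lambda$ among the patterns with $2k-2$ cuts and $\mu=0$ is $2$ for $k\ne4$, and $3$ for $k=4$.
\end{itemize}
\end{prop}

\subsection{Random walks}

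Let $V\cong\RR^d$ be the space of vectors in $\RR^t$ with sum zero. Represent a bead of type $i$ by the vector $\mathbf e_i-\frac1t(1,\dots,1)\in V$. Let $W$ be the two-sided walk with $W(0)=0$ whose steps are independent uniform beads. By Stirling's formula, $\PP(W(j)=y)=O(j^{-d/2})$ for $j\ge1$ and all $y$, and
\begin{equation}\label{llt}
\PP(W(j)=y)\sim t^{t/2}(2\pi j)^{-d/2}\exp\big(-t\|y\|_2^2/(2j)\big)
\end{equation}
as $j\to\infty$, uniformly over possible values $y=o(j^{2/3})$.

The random necklace consists of $n$ steps of $W$, conditioned to have sum zero. Hence, as computed in \cite{AEPT}, a given balanced partition is fair with probability
$$p=\frac{\PP(W(tm)=0)^k}{\PP(W(n)=0)}\sim t^{(k-1)/2}k^{d/2}(2\pi m)^{-\beta}.$$
If the letter $v$ occurs $a_v$ times in $w$, there are $\prod_v\binom{tm-1}{a_v-1}$ balanced partitions with pattern $w$. The number $Y_w$ of fair ones therefore satisfies
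\begin{equation}\label{first}
\EE Y_w\sim A_w\,m^{s-s_*},\qquad A_w=\frac{t^{D+(k-1)/2}\,k^{d/2}}{(2\pi)^{\beta}\prod_v(a_v-1)!}.
\end{equation}

Let $S(j)$ be the sum of the first $j$ beads of the necklace, and write $S(x)=(S(x_e))_{e\in E}$. Then $(\partial S(x))_v$ is the sum of the beads of the thief $v$. For a balanced partition, $\partial S(x)$ lies in the lattice $\Lambda$ of integer $k\times t$ matrices with zero row and column sums, which has rank $2\beta$. The partition is fair if and only if $\partial S(x)=0$. We write $\PP_x$ and $\EE_x$ for conditioning on this event.

\begin{claim}\label{compare}
Let $(w,x)$ be balanced, and let $\omega$ be an assignment of types to a set $I$ of at most $tm/2$ positions.
\begin{itemize}
\item[(i)] For every $z$, $\PP(\omega\text{ occurs and }\partial S(x)=z)=O(p\,t^{-|I|})$. In particular, $\PP_x(\omega\text{ occurs})=O(t^{-|I|})$.
\item[(ii)] If $|I|=o(n)$ and the beads of $\omega$ in each share have sum $o(\sqrt n)$, then $\PP_x(\omega\text{ occurs})\sim t^{-|I|}$.
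\end{itemize}
\end{claim}

\begin{proof}
The probability in (i) equals $t^{-|I|}\prod_v\PP(W(n_v)=y_v)/\PP(W(n)=0)$. Here $n_v\ge tm/2$ is the number of beads of the thief $v$ outside $I$, and $y_v$ is their required sum. Both parts follow from the above estimates for $W$.
\end{proof}

Let $W_e$, $e\in E$, be independent copies of $W$. For $h\in\ZZ^E$ define
$$\Phi(h)=\partial\big((W_e(h_e))_{e\in E}\big),\qquad u(h)=\PP(\Phi(h)=0),\qquad G(R)=\sum_{h\in Q_R}u(h).$$
The values of $\Phi(h)$ lie in a coset $\Lambda_h$ of $\Lambda$, and $\Lambda_h=\Lambda$ for $h\in L$. The field $\Phi$ has stationary increments, and $u(-h)=u(h)$. If we read the walks from the necklace, by setting $W_e(j)=S(x_e+j)-S(x_e)$, then
\begin{equation}\label{shift}
\partial S(x+h)=\partial S(x)+\Phi(h).
\end{equation}
In disjoint windows around the cuts, Claim~\ref{compare} compares these walks with independent ones.

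With $T$ ranging over the spanning trees, put
$$\bar u(h)=\min_T\prod_{e\in T}(1+|h_e|)^{-d/2},\qquad\tau(h)=\sum_T\prod_{e\in T}|h_e|,\qquad\kappa=\frac{t^{t(k-1)/2}}{(2\pi)^\beta}.$$
Let $\mathcal C_\delta$ be the cone of all $h$ with $\min_e|h_e|\ge\delta|h|$.

\begin{claim}\label{walk}
\begin{itemize}
\item[(i)] $\PP(\Phi(h)=z)=O(\bar u(h))$ for all $h$ and $z$.
\item[(ii)] $u(h)=\Omega(\bar u(h))$ for $h\in tL$.
\item[(iii)] Fix $\delta>0$, and let $h\in\mathcal C_\delta$, $|h|\to\infty$ and $z\in\Lambda_h$. Then $\PP(\Phi(h)=z)$ is $\Theta(|h|^{-\beta})$ if $z=O(\sqrt{|h|})$, and it is $(\kappa+o(1))\tau(h)^{-d/2}$ if $z=o(\sqrt{|h|})$.
\end{itemize}
\end{claim}

\begin{proof}
Let $T$ be a maximum spanning tree for the weights $|h_e|$, and expose $W_f(h_f)$ for $f\notin T$. By the tree property, the equation $\Phi(h)=z$ prescribes $W_e(h_e)$ for all $e\in T$. This gives (i).

In (ii), with probability $\Omega(1)$ all exposed values satisfy $|W_f(h_f)|\le\sqrt{|h_f|}/(st)$. This holds for small $h_f$ too, because $t$ divides $h_f$ and so the value $0$ is possible. The value prescribed for $e\in T$ is a signed sum of exposed values with $|h_f|\le|h_e|$. It is thus an integer vector in $V$ of norm at most $\sqrt{|h_e|}/t$, and it is attained with probability $\Omega((1+|h_e|)^{-d/2})$.

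For (iii), apply \eqref{llt} and sum over the exposed values. This is a Riemann sum for the density at $z$ of the Gaussian vector with the covariance of $\Phi(h)$. After deleting one row and one column of $\Phi(h)$, the covariance is the tensor product of two matrices. One is the reduced Laplacian with weights $|h_e|$, whose determinant is $\tau(h)$ by the matrix-tree theorem. The other is the covariance of one step, whose determinant is $t^{-t}$. So the density at $0$ is $\kappa\tau(h)^{-d/2}$.
\end{proof}

The definitions of $L,\rho,\mu,\lambda,\Phi$ and $\bar u$ make sense for any connected multigraph, with loops allowed. So do the proofs of Claim~\ref{walk}(i) and of the first assertion below.

\begin{lemma}\label{green}
For $R\ge2$,
$$\sum_{h\in Q_R}\bar u(h)=O(R^\mu\log^\lambda R)\qquad\text{and}\qquad G(R)=\Theta(R^\mu\log^\lambda R).$$
If $w$ is primitive, then $G(R)\sim\gamma_w\log R$, where
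$$\gamma_w=\frac\kappa{\log2}\int_{1\le|h|\le2}\tau(h)^{-d/2}\,dh\in(0,\infty).$$
The integral is over the real span of $L$, with the measure for which $L$ has covolume $1$. In this case the terms $h\notin\mathcal C_\delta$ contribute $O(\delta^{1/3}\log R)+O_\delta(1)$ to $G(R)$.
\end{lemma}

\begin{proof}
Let $J=\lfloor\log_2R\rfloor$. The \emph{profile} of an integer vector $h$ with $|h|\le R$ is the sequence $F_0\supseteq\dots\supseteq F_J$, where $F_j=\{e:|h_e|\ge2^j\}$. For each profile choose a spanning tree $T$ with $|T\cap F_j|=r(F_j)$ for all $j$. Since $\theta=1+d/2$,
\begin{equation}\label{profile}
\prod_{e\notin T}(1+|h_e|)\prod_{e\in T}(1+|h_e|)^{-d/2}=\Theta\big(2^{\rho(F_0)+\dots+\rho(F_J)}\big).
\end{equation}
A circulation is determined by its values outside $T$. So, up to a constant, \eqref{profile} bounds the sum of $\bar u$ over the circulations with this profile.

A profile is specified by one of finitely many strict chains, together with the multiplicities of its members. Each occurrence of a non-maximizer loses a factor of at least $\sqrt2$ compared with $2^\mu$, so the sums over these multiplicities converge. The chain has at most $\lambda+1$ maximizers, and their multiplicities have a prescribed sum. This gives the bound $O(2^{\mu J}J^\lambda)$.

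For the lower bound on $G$, take a chain of maximizers $F^0\subsetneq\dots\subsetneq F^\lambda$, and put $F^{-1}=\emptyset$. Choose a spanning tree $T$ with $|T\cap F^i|=r(F^i)$ for all $i$. As $F^i$ has no bridge, it is the support of some $z^i\in tL$. Let $R_0>\dots>R_\lambda$ be powers of a large fixed integer $K$, where $R_0$ is the largest power below $R/K$. Consider the vectors
$$h=\sum_{i=0}^\lambda(R_iz^i+y^i)\in Q_R\cap tL,$$
where $y^i\in tL$ is a combination of the fundamental cycles of the edges in $F^i\setminus(F^{i-1}\cup T)$, and $|y^i|\le R_i/2$. On $F^i\setminus F^{i-1}$ we have $|h_e|=\Theta(R_i)$, with constants independent of $K$. Hence $h$ determines all the $R_i$ and $y^i$. By Claim~\ref{walk}(ii), each choice of $R_1,\dots,R_\lambda$ contributes
$$\Omega\Big(\prod_iR_i^{\rho(F^i)-\rho(F^{i-1})}\Big)=\Omega(R^\mu)$$
to $G(R)$, and there are $\Omega(\log^\lambda R)$ choices.

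Finally, let $w$ be primitive. If $h\notin\mathcal C_\delta$ and $|h|\ge1/\delta$, then at least $\log_2(1/\delta)-1$ members of the profile of $h$ are non-maximizers. This gives the last assertion. By Claim~\ref{walk}(iii), the terms in $\mathcal C_\delta$ form a Riemann sum for a function that is homogeneous of degree $-\beta=-D$. They contribute $(\gamma_{w,\delta}+o(1))\log R$, where $\gamma_{w,\delta}$ is defined like $\gamma_w$ with the integral restricted to $\mathcal C_\delta$. Now let $\delta\to0$. The limit $\gamma_w$ is finite and positive because $G(R)=\Theta(\log R)$.
\end{proof}

\subsection{The second moment method}

Call a balanced partition $(w,x)$ \emph{$\eps$-generic} if all its intervals have at least $\eps n$ beads, and $x/n$ has distance at least $\eps$ from $\Delta_{w'}$ for every other pattern $w'$ with $s$ cuts. The total length of a set of intervals is constant on $\Delta_w$ only if that set is a union of shares. Hence different patterns have different $D$-dimensional affine hulls. It follows that the proportion of balanced partitions that are not $\eps$-generic tends to $0$ when $m\to\infty$ and then $\eps\to0$.

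\begin{lemma}\label{second}
Fix $\eps>0$. Let $(w,x)$ be $\eps$-generic, and let $w'$ be a pattern with $s$ cuts and $\mu(w')=0$. Let $Y$ count the fair $\eps$-generic partitions $(w',x')$, and let $Y^{R}$ count those with $|x'-x|>R$, where $1\le R=o(n)$. Then $\EE_xY=O(\log^{\lambda(w')}n)$, and
$$\EE_xY^R=\begin{cases}O(R^{-1/3})&\text{if $w'$ is sparse},\\O(\log(n/R))&\text{if $w'$ is primitive}.\end{cases}$$
\end{lemma}

\begin{proof}
Given $x'$, let $\ell_e$ be the minimum of $\lfloor\eps n/(4ks)\rfloor$ and the distance from $x'_e$ to the nearest cut of $x$. The windows of $2\ell_e$ beads centered at the cuts $x'_e$ are disjoint, and their total length is at most $tm/2$. Each of them lies in one interval of $x$, so permuting its beads preserves $\PP_x$.

Let $T$ be a spanning tree of $\Gamma_{w'}$. In the window of each $e\in T$, expose only the number of beads of each type, and expose all beads outside these windows. By the tree property, fairness of $(w',x')$ prescribes the content of the left half of each of these windows. This has conditional probability at most $\prod_{e\in T}M_e$, where $M_e$ is the largest atom of a multivariate hypergeometric distribution.

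By Stirling's formula, $M_e=O((1+\ell_e)^{-d/2})$ if every type occurs at least $\ell_e/t$ times in the window. For independent beads this condition fails with probability $O(\exp(-\Omega(\ell_e)))$. Claim~\ref{compare}(i) now gives
$$\PP_x\big((w',x')\text{ is fair}\big)=O\Big(\prod_{e\in T}(1+\ell_e)^{-d/2}\Big).$$
A balanced $x'$ is determined by its coordinates outside $T$. So there are $O(\prod_{e\notin T}(1+\ell_e))$ choices of $x'$ for which $\ell$ has a given profile. We thus arrive at the sum of \eqref{profile} over the profiles in $\Gamma_{w'}$, which is $O(\log^{\lambda(w')}n)$.

If $|\ell|\le R$, then every cut of $x'$ is within $R$ of a cut of $x$. This matching is injective and preserves the order, so $|x'-x|\le R$. For $Y^R$ we therefore need only the profiles with $F_j\ne\emptyset$ for all $j\le\log_2R$. In the sparse case, a profile with $i$ nonempty members has weight at most $2^{-i/2}$, and there are $O(i^s)$ such profiles. In the primitive case there are $O(\log(n/R))$ choices for the multiplicity of $\emptyset$, and the sums over the multiplicities of the non-maximizers converge.
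\end{proof}

\subsection{A maximal inequality}\label{maxsec}

Fix an integer $N$ and a sign vector $\sigma\in\{\pm1\}^E$, and let $\mathcal O_\sigma=\{h:\sigma_eh_e\ge0\text{ for all }e\}$. For $h\in Q_{2N}$ put $\tilde\Phi(h)=\Phi(2N\sigma+h)$. Up to a random translation, $\tilde\Phi$ has the same law as $\Phi$.

For $0\le j\le4N$, let $\EE^e_j$ be the conditional expectation that averages out the steps of $W_e$ in direction $\sigma_e$ after the first $j$. Let $\EE^{(h)}=\EE^s_{j_s}\cdots\EE^1_{j_1}$, where $j_e=2N+\sigma_eh_e$. This is again a conditional expectation, and under it $\tilde\Phi(h)$ is known. For $h\in Q_N$, the field
$$\tilde\Phi(h+g)-\tilde\Phi(h),\qquad g\in Q_N\cap\mathcal O_\sigma,$$
is independent of the conditioning and is distributed as $\Phi(g)$. Applying Doob's inequality once in each coordinate gives Cairoli's inequality
\begin{equation}\label{cairoli}
\EE\max_h\big(\EE^{(h)}U\big)^2\le4^s\,\EE U^2\qquad(U\ge0).
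\end{equation}

From here to the end of Section~\ref{few}, we take
$$b=\exp(\sqrt{\log n}),\qquad N=n/b.$$
Call a balanced partition \emph{separated} if all its intervals have at least $n/\sqrt b$ beads. All but a proportion $O(b^{-1/2})$ of the balanced partitions are separated.

\begin{lemma}\label{upper}
For every pattern $w$ with $s$ cuts,
$$\PP(Y_w>0)=O\Big(m^{s-s_*}\Big(\frac1{G(N)}+\frac1{\sqrt b}\Big)\Big).$$
\end{lemma}

\begin{proof}
Choose $\sigma$ so that $\mathcal O_\sigma$ carries at least a $2^{-s}$ fraction of the sum $G(N)$. Let $U_z$ be the number of $h\in Q_{2N}$ with $\tilde\Phi(h)=z$. If $h\in Q_N$ and $\tilde\Phi(h)=z$, then $\EE^{(h)}U_z\ge2^{-s}G(N)$. Apply \eqref{cairoli}, sum over $z$, and use Lemma~\ref{green}. The expected number of points in $\Phi(Q_N)$ is at most
$$\frac{16^s}{G(N)^2}\sum_z\EE U_z^2=\frac{O(N^DG(4N))}{G(N)^2}=O\Big(\frac{N^D}{G(N)}\Big).$$

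Let $x$ be separated. By \eqref{shift}, some $x+h$ with $h\in Q_N$ is fair exactly when $-\partial S(x)\in\Phi(Q_N)$. By Claim~\ref{compare}(i), this has probability $O(pN^D/G(N))$. The separated partitions are covered by $O((n/N)^D)$ such sets $x+Q_N$. For the remaining partitions use the first moment.
\end{proof}

\section{Few cuts: the case $s\le s_*$}\label{few}

By \eqref{first}, $\PP(X<s)=O(m^{s-1-s_*})$, which is negligible throughout this section. It is therefore enough to estimate the probability that $Y_w>0$ for some pattern $w$ with $s$ cuts.

\subsection{Proof of part (1) of Theorem~\ref{main}}

If $w$ is not sparse, then $G(N)\to\infty$, so $\PP(Y_w>0)=o(m^{s-s_*})$ by Lemma~\ref{upper}. If $w$ is sparse, let $Z_w\ge1$ be the number of $h\in L$ with $\Phi(h)=0$. It has finite mean by Lemma~\ref{green}.

Let $Y$ be the number of fair $\eps$-generic partitions with a sparse pattern and $s$ cuts. Summing over all balanced partitions of this kind, we have
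$$\PP(Y>0)=p\sum_{(w,x)}\EE_x(1/Y).$$
Suppose that $(w,x)$ is $2\eps$-generic, and fix $R$. For large $m$, the partitions in the sum that lie within distance $R$ of $x$ are exactly the $(w,x+h)$ with $h\in Q_R$. By Claim~\ref{compare}(ii), under $\PP_x$ the number of fair ones converges in law to the number of zeros of $\Phi$ in $Q_R$. By Lemma~\ref{second}, the probability that $Y$ counts any further partition is $O(R^{-1/3})$. Letting $R\to\infty$, we get $\EE_x(1/Y)\to\EE(1/Z_w)$, uniformly in $x$.

As $\eps\to0$, the partitions that are not $2\eps$-generic account for a vanishing fraction of the first moment \eqref{first}. This proves part (1) with
\begin{equation}\label{c1}
c=\sum_{w\text{ sparse}}A_w\,\EE(1/Z_w),
\end{equation}
where the sum is over patterns with $s$ cuts. It is positive by Proposition~\ref{exist}(i). \qed

\subsection{Proof of Theorem~\ref{three}}

Let $s=s_*$. If $\mu(w)>0$, Lemmas~\ref{green} and~\ref{upper} show that $\PP(Y_w>0)$ is smaller than every power of $1/\log m$. If $\mu(w)=0$, they give $\PP(Y_w>0)=O(\log^{-\lambda(w)}m)$.

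In the latter case, let $Y$ count the fair $\eps$-generic partitions with pattern $w$, for a small fixed $\eps$. Then $\EE Y=\Theta(1)$, and $\EE Y^2=O(\log^{\lambda(w)}m)$ by Lemma~\ref{second}. Hence
$$\PP(Y_w>0)\ge(\EE Y)^2/\EE Y^2=\Omega(\log^{-\lambda(w)}m).$$
The theorem now follows from Proposition~\ref{exist}(iv). \qed

\subsection{Proof of part (2) of Theorem~\ref{main}}

Let $s=s_*$. A pattern that is not primitive has $\mu>0$ or $\lambda\ge2$. By Lemma~\ref{upper} it contributes $o(1/\log m)$, so we consider only primitive patterns. For these, put $g_w=\frac12\gamma_w\log n$.

Reveal the necklace from left to right, and let $\cF_j$ be generated by the first $j$ beads. Whether $(w,x)$ is fair is known at time $x_s$. We show that at this time the expected number of fair partitions still to come is nearly deterministic. For separated $(w,x)$, define
$$H(x)=\sum_{h\in Q_N,\ h_s>0}\PP\big((w,x+h)\text{ is fair}\mid\cF_{x_s}\big).$$

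\begin{lemma}\label{conc}
Let $w$ be primitive and $\eta>0$. Uniformly over separated $x$,
$$\EE_xH(x)\sim g_w\qquad\text{and}\qquad\PP_x\big(H(x)<(1-\eta)g_w\big)=o(1/\log n).$$
\end{lemma}

We first deduce part (2) from the lemma, with the constant
\begin{equation}\label{c2}
c=\sum_{w\text{ primitive}}\frac{2A_w}{\gamma_w}.
\end{equation}
This is positive by Proposition~\ref{exist}(ii). The weighted count $M=\sum_wY_w/g_w$ satisfies $\EE M\sim c/\log m$.

For the upper bound, let $\zeta$ be the least value of $x_s$ among the fair separated partitions with $H(x)\ge(1-\eta)g_w$, and let $\zeta=\infty$ if there is none. This is a stopping time, and $\EE(M\mid\cF_\zeta)\ge1-\eta$ when $\zeta<\infty$. Thus $\PP(\zeta<\infty)\le\EE M/(1-\eta)$. By the lemma and \eqref{first}, the expected number of fair partitions that are not separated, or have $H(x)<(1-\eta)g_w$, is $o(1/\log n)$. Letting $\eta\to0$ gives the upper bound.

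For the lower bound, fix $\eps>0$. Let $M_j$ be the sum of $1/g_{w'}$ over the fair $\eps$-generic partitions $(w',x')$ with $x'_s\ge j$, and put $H_j=\EE(M_j\mid\cF_j)$. If $(w,x)$ is $\eps$-generic, the partitions counted in $M_{x_s}$ but not in $H(x)$ are of two kinds. Either $|x'-x|>N$, or $w'=w$, $|x'-x|\le N$ and $x'_s=x_s$. Under $\PP_x$, the expected number of the first kind is $O(\log b)=o(\log n)$, by Lemma~\ref{second}. For the second kind it is $o(\log n)$, by Claim~\ref{compare}(i) and the last assertion of Lemma~\ref{green}. Also, Lemma~\ref{conc} implies that $H(x)/g_w\to1$ in $\PP_x$-probability. Hence
$$\PP_x(H_{x_s}\le1+\eta)\to1.$$

Call $(w,x)$ \emph{good} if it is fair, $\eps$-generic, and satisfies $H_{x_s}\le1+\eta$. Let $M'$ be the sum of $1/g_w$ over the good partitions, and let $\zeta'$ be the least value of $x_s$ among them. Then $\zeta'$ is a stopping time, and $M'\le M_{\zeta'}\one_{\{\zeta'<\infty\}}$. Therefore
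$$\EE M'\le\EE\big(H_{\zeta'}\one_{\{\zeta'<\infty\}}\big)\le(1+\eta)\,\PP(\zeta'<\infty).$$
Since $\EE M'/\EE M\to1$ when $m\to\infty$ and then $\eps\to0$, the lower bound follows.

It remains to evaluate \eqref{c2} for $k=2$, $t=2j+1$ and $s=j+1$. There is only one pattern, and
$$A_w=\frac{t^{t/2}\pi^{-j}}{\lfloor j/2\rfloor!\,\lceil j/2\rceil!},\qquad\kappa=t^{t/2}(2\pi)^{-j},\qquad\tau(h)=\sum_e|h_e|.$$
After changing the sign of every other coordinate, $L$ consists of the integer vectors with sum zero. The number of these with no zero coordinate and with $\tau(h)=2q$ is
$$\sum_{i=1}^{j}\binom{j+1}i\binom{q-1}{i-1}\binom{q-1}{j-i}\sim\binom{2j}j\frac{q^{j-1}}{(j-1)!}.$$
Thus $\gamma_w=\kappa2^{-j}\binom{2j}j/(j-1)!$, and $2A_w/\gamma_w$ is the value stated in the theorem. \qed

\begin{proof}[Proof of Lemma~\ref{conc}]
Read the walks $W_e$ from the windows of radius $N$ around the cuts. Outside an event of probability $\exp(-\Omega(\log^2n))$ they stay within $\sqrt N\log n=o(\sqrt n)$ of the origin. This holds for independent beads, and hence under $\PP_x$. Claim~\ref{compare}(ii) and Lemma~\ref{green} then give
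$$\EE_xH(x)\sim\sum_{h\in Q_N,\ h_s>0}u(h)\sim g_w.$$

\emph{Reduction to independent walks.} Let $n'=n-x_s\ge N\sqrt b$. By Hoeffding's inequality for sampling without replacement, $|S(x_s)|\le\sqrt{n'}\log n$ outside an event of $\PP_x$-probability $\exp(-\Omega(\log^2n))$. Given $\cF_{x_s}$, a particular sequence of the next $N$ beads, with sum $z$, has probability
$$t^{-N}\,\frac{\PP(W(n'-N)=-S(x_s)-z)}{\PP(W(n')=-S(x_s))}.$$
By \eqref{llt}, the ratio is $1+o(1)$ for such $S(x_s)$ and for $|z|\le\sqrt N\log n$. Hence $H(x)\ge(1-o(1))H^*-o(1)$ outside the exceptional event, where
$$H^*=\sum_{h\in Q_N,\ h_s>0}\PP(\Phi(h)=0\mid\cG).$$
Here $\cG$ is generated by $W_1,\dots,W_{s-1}$, and $W_s$ is an independent copy of $W$. By Claim~\ref{compare}(i), it suffices to show that $\PP(H^*<(1-\eta)g_w)=o(1/\log n)$ for every $\eta>0$ when all the walks are independent copies of $W$.

\emph{Blocks of scales.} Fix $\delta>0$, and let $I=\lfloor\log N/\log b\rfloor\sim\sqrt{\log n}$. For $0\le i<I$, let $U_i$ be the part of the sum $H^*$ with
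$$h\in\mathcal C_\delta,\qquad b^i\log^4n\le|h|\le b^{i+1}.$$
Let $\cG_i$ be generated by the values $W_e(j)$ with $e<s$ and $|j|\le b^i$. Then $U_i$ is $\cG_{i+1}$-measurable. Let $\mathcal A_i\in\cG_i$ be the event that $|W_e(\pm b^i)|\le b^{i/2}\log n$ for all $e<s$. It fails with probability $\exp(-\Omega(\log^2n))$. On $\mathcal A_i$ we apply Claim~\ref{walk}(iii) to the unexposed steps. It gives $\PP(\Phi(h)=0\mid\cG_i)\sim u(h)$ for the vectors $h$ occurring in $U_i$. So, uniformly in $i$,
\begin{equation}\label{mean}
\EE(U_i\mid\cG_i)=\big(\tfrac12\gamma_{w,\delta}+o(1)\big)\log b\qquad\text{on }\mathcal A_i.
\end{equation}
We claim that also
\begin{equation}\label{var}
\EE(U_i^2\mid\cG_i)=O(\log^2b).
\end{equation}
By Minkowski's inequality, it is enough to prove the bound $O(1)$ for the part $U$ of $U_i$ that comes from one orthant and one dyadic shell $R\le|h|<2R$.

Let $\Gamma'$ be obtained from $\Gamma_w$ by contracting the edge $s$, keeping any loops, and use primes for the objects attached to $\Gamma'$. Dropping the last coordinate identifies $L$ with $L'$. The equation $\Phi(h)=0$ implies $\Phi'(h)=0$, which is an event in $\cG$, and it prescribes $W_s(h_s)$. Thus
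$$U\le O(R^{-d/2})\sum_h\one_{\{\Phi'(h)=0\}}.$$
We have $\rho'(F)=\rho(F\cup\{s\})+d/2$. Since $w$ is primitive, it follows that $\mu'=d/2$ and $\lambda'=0$.

For two vectors $h,h'$ in the sum, $\Phi'(h)-\Phi'(h')$ depends only on the steps beyond distance $\delta R$ from time $0$. Given these steps and $\cG_i$, the steps between $b^i$ and $\delta R$ are still independent. By Claim~\ref{walk}(i) for $\Gamma'$,
$$\PP\big(\Phi'(h)=\Phi'(h')=0\mid\cG_i\big)=O\big(\bar u'(h-h')\,R^{-\beta+d/2}\big).$$
Summing with Lemma~\ref{green} for $\Gamma'$, and using $D=\beta$, we get
$$\EE(U^2\mid\cG_i)=O\big(R^{-d}\cdot R^D\cdot R^{d/2}\cdot R^{-\beta+d/2}\big)=O(1).$$
This proves \eqref{var}.

\emph{The lower tail.} Let $U_i'=U_i/\log b$ on $\mathcal A_i$, and $U'_i=\gamma_{w,\delta}/2$ otherwise. Since $U_i'\ge0$, \eqref{mean} and \eqref{var} give, for $a>0$,
$$\EE\big(\exp(-aU'_i)\mid\cG_i\big)\le\exp\big(-a(\gamma_{w,\delta}/2-o(1))+O(a^2)\big).$$
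Multiply these bounds, take $a$ small, and apply Markov's inequality. For each fixed $\gamma<\gamma_{w,\delta}$, the probability that $\sum_iU_i'<\gamma I/2$ is $\exp(-\Omega(I))=o(1/\log n)$. Since $I\log b\sim\log n$, and $\gamma_{w,\delta}\to\gamma_w$ as $\delta\to0$, the lemma follows.
\end{proof}

\section{Many cuts: Proof of Theorem~\ref{limit}}\label{many}

Let $f_m$ be the piecewise linear function with $f_m(j/n)=S(j)/\sqrt n$. By the invariance principle for sampling without replacement, $f_m$ converges in law, in the uniform norm, to a multiple of the standard Brownian bridge in $V$. Since $\chi$ is invariant under scaling of $f$, we may call this limit $B$.

A splitting of $f$ with pattern $w$ is a point $\xi\in\Delta_w$ with $\partial f(\xi)=0$. Clearly $\chi(f_m)\le X$. The set $\{f:\chi(f)\le s\}$ is closed: pass to a convergent sequence of splittings, delete the intervals that shrink to points, and merge neighbors with the same owner. Therefore
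\begin{equation}\label{easy}
\limsup_{m\to\infty}\PP(X\le s)\le\PP(\chi(B)\le s).
\end{equation}
For the converse, we show that $B$ has splittings only with dense patterns, and that for dense patterns a nearly fair partition can almost always be made exactly fair.

\subsection{Only dense patterns occur}

Let $\Psi(h)=\partial((B_e(h_e))_{e\in E})$ be the scaling limit of $\Phi$. Here $h$ is a real circulation, and the $B_e$ are independent two-sided Brownian motions in $V$.

Let $\xi\in\Delta_w$, and suppose that the windows $[\xi_e-\eps,\xi_e+\eps]$ are disjoint and lie in $(0,1)$. We use the following fact.
\begin{quote}
$(*)$\quad The joint law of $(B(\xi_e))_e$ and of the paths $B(\xi_e+y)-B(\xi_e)$, $|y|\le\eps$, is equivalent to the product of Lebesgue measure and the law of the paths $B_e(y)$, $|y|\le\eps$.
\end{quote}
Indeed, away from time $1$ the bridge is equivalent to Brownian motion. For Brownian motion, the increments over the gaps before the windows are nondegenerate Gaussian vectors, independent of each other and of the increments in the windows.

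\begin{lemma}\label{polar}
If $w$ is not dense, then almost surely $B$ has no splitting with pattern $w$.
\end{lemma}

\begin{proof}
Take $F\ne E$ with $\rho(F)\ge\rho(E)$. Then $r(F)<k-1$. Contracting $F$ and deleting the loops gives a connected graph $\Gamma'$ with $k'\ge2$ vertices and at most $\theta(k'-1)$ edges. If $\Gamma'$ has a bridge, contract further until only the bridge is left. In either case the field $\Psi'$ of $\Gamma'$ maps a space of dimension $D'$ to a space of dimension $2\beta'$, where $D'\le\beta'=d(k'-1)/2$.

A splitting $\xi+h$ with $|h|\le\eps$ satisfies $-\partial'B(\xi)=\Psi'(h)$, where $\Psi'$ is read from the windows. Countably many such neighborhoods cover $\Delta_w$. By $(*)$, it suffices to prove that the image of $\Psi'$ almost surely has volume zero. This is trivial for a single edge, so assume that $\Gamma'$ has no bridge.

Let $Q$ be a cube in the space of circulations, and suppose that the finite number $a=\EE\vol\Psi'(Q)$ is positive. Divide $Q$ into $j^{D'}$ equal subcubes. By scaling and stationarity of the increments, the expected volumes of their images add up to $j^{D'-\beta'}a\le a$. Hence any two of these images almost surely meet in a null set.

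There is a nowhere zero circulation. So for large $j$ there are two subcubes whose projections to every coordinate $e$ are disjoint closed intervals. Up to a common translation, their images are $A$ and $A'+Z$, where $A,A',Z$ are independent, and $Z$ is a nondegenerate Gaussian vector that comes from the gaps between these intervals. With positive probability both $A$ and $A'$ have positive volume. Since
$$\int\vol\big(A\cap(A'+z)\big)\,dz=\vol A\cdot\vol A',$$
the two images then overlap in positive volume with positive probability. This is a contradiction.
\end{proof}

\subsection{From nearly fair to fair}

In this subsection $w$ is dense, so $G(R)=\Theta(R^{D-\beta})$. The graph $\Gamma_w$ has no bridge, and we let $\sigma$ be the sign vector of a nowhere zero circulation. The letter $N$ again denotes an arbitrary large integer.

\begin{claim}\label{hit}
For every $\alpha>0$ there is $\delta>0$ such that, for large $N$ and all $z\in\Lambda$ with $|z|\le\delta\sqrt N$,
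$$\PP\big(z\in\Phi(Q_N\cap\mathcal O_\sigma)\big)>1-\alpha.$$
\end{claim}

\begin{proof}
Fix $a>0$ so small that, for large $R$, there are $\Theta(R^D)$ vectors $h\in L$ with $aR\le\sigma_eh_e\le R$ for all $e$. Let $U_R$ count those with $\Phi(h)=z$. Suppose that $|z|\le\sqrt R$. Suppose also that the first $R'\le aR/2$ steps of each walk $W_e$ in direction $\sigma_e$ have been exposed, and that $|W_e(\sigma_eR')|\le\sqrt R$ for all $e$.

By Claim~\ref{walk}(iii), the conditional mean of $U_R$ is $\Omega(R^{D-\beta})$. A difference $\Phi(h)-\Phi(h')$ depends only on the steps after the first $aR$. So both $h$ and $h'$ are counted with conditional probability $O(R^{-\beta}u(h-h'))$. The conditional second moment of $U_R$ is thus $O(R^{D-\beta}G(R))=O(R^{2(D-\beta)})$. Hence $U_R>0$ with conditional probability at least a constant $q>0$.

Apply this successively with $R=R_i=NK^{i-I}$ and $R'=R_{i-1}$, for $i=1,\dots,I$, and take $\delta=K^{-I/2}$. By Chebyshev's inequality, all attempts fail with probability at most $(1-q)^I+O(I/K)$. Choose first $I$ and then $K$ large.
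\end{proof}

\begin{lemma}\label{fill}
For every $\eta>0$ there is $\delta>0$ such that the following holds for large $N$. The expected number of points of $\Lambda\setminus\Phi(Q_{2N})$ within distance $\delta\sqrt N$ of $\Phi(Q_N)$ is at most $\eta N^\beta$.
\end{lemma}

\begin{proof}
We may replace $\Phi$ by the field $\tilde\Phi$ of Subsection~\ref{maxsec}, and $\Lambda$ by the corresponding coset. Let $0<a<1$, and take $\delta$ from Claim~\ref{hit} with $\alpha=a^s$. For a point $z$ of the coset, let $\mathcal A_0$ be the event $z\in\tilde\Phi(Q_{2N})$, and define
$$\mathcal A_e=\Big\{\max_{0\le j\le4N}\EE^e_j\one_{\mathcal A_{e-1}}\ge1-a\Big\}\qquad(e=1,\dots,s).$$
The choice $j=4N$ shows that $\mathcal A_e\supseteq\mathcal A_{e-1}$. Doob's weak type inequality gives $\PP(\mathcal A_e)\le\PP(\mathcal A_{e-1})/(1-a)$. By definition, $\EE_j^e\one_{\mathcal A_{e-1}^c}\ge a\one_{\mathcal A_e^c}$ for every $j$. Composing these inequalities, we obtain
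$$\EE^{(h)}\one_{\mathcal A_0^c}\ge a^s\one_{\mathcal A_s^c}\qquad\text{for all }h\in Q_N.$$
If $|\tilde\Phi(h)-z|\le\delta\sqrt N$ for some $h\in Q_N$, then the left side is less than $a^s$ by Claim~\ref{hit}, so $\mathcal A_s$ holds. Thus $z$ is counted with probability at most
$$\PP(\mathcal A_s\setminus\mathcal A_0)\le\big((1-a)^{-s}-1\big)\PP(\mathcal A_0).$$
The sum of $\PP(\mathcal A_0)$ over $z$ is the expected size of $\Phi(Q_{2N})$, which is $O\big(\EE(1+\max_{Q_{2N}}|\Phi|)^{2\beta}\big)=O(N^\beta)$. Now take $a$ small.
\end{proof}

We can now prove the convergence in Theorem~\ref{limit}. By Skorokhod's representation theorem, assume that $f_m\to B$ almost surely. Let $w$ be dense and $\xi\in\Delta_w$. Take $\eps\le1/(8ks)$ smaller than a fifth of the shortest interval of $\xi$. Put $N=\lfloor\eps n\rfloor$, and choose balanced partitions $(w,x)$ with $x/n\to\xi$.

Suppose that $B$ has a splitting $\xi'\in\Delta_w$ with $|\xi'-\xi|<\eps/2$. Approximating $\xi'$ by balanced partitions, we find $h\in Q_N$ with $\partial S(x+h)=o(\sqrt n)$. By \eqref{shift}, for each $\delta>0$ the point $-\partial S(x)$ is eventually within $\delta\sqrt N$ of $\Phi(Q_N)$. If $Y_w=0$, this point is not in $\Phi(Q_{2N})$. By Claim~\ref{compare}(i) and Lemma~\ref{fill}, for a suitable $\delta$ both happen with probability $O(p\,\eta N^\beta)=O(\eta)$. As $\eta$ is arbitrary, the probability that $B$ has such a splitting while $Y_w=0$ tends to zero.

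Countably many such neighborhoods cover $\Delta_w$. Together with Lemma~\ref{polar}, this gives $\PP(\chi(B)\le s<X)\to0$ for every $s$. By \eqref{easy}, $X$ converges in distribution to $\chi(B)$. Moreover, $\chi(B)>s_*$ almost surely by Lemma~\ref{polar}, and $\chi(B)\le(k-1)t$ almost surely by Alon's theorem.

\subsection{Every value in the range occurs}

Let $s_*<s\le(k-1)t$, and take $w$ from Proposition~\ref{exist}(iii). Choose $\xi\in\Delta_w$ so that a union of its intervals has length in $\frac1k\ZZ$ only if it is a union of shares. This excludes only finitely many hyperplane sections of $\Delta_w$.

\begin{claim}\label{poly}
There is a continuous $f:[0,1]\to V$ that vanishes at $0,\xi_1,\dots,\xi_s,1$ and has $\chi(f)=s$.
\end{claim}

\begin{proof}
Let $\mathcal P$ be the space of $V$-valued polynomials of degree at most $2s+2$ that vanish at these points. Each of them has the splitting $(w,\xi)$. Their values at any $s$ other points can be prescribed arbitrarily.

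Consider a splitting $(w',\xi')$ of some $f\in\mathcal P$ with $s'\le s$ cuts. Let $F$ be the set of its cuts that are not among the $\xi_e$, and let $r'$ be the rank function of $\Gamma_{w'}$. There are finitely many choices for $w'$, for $F$, and for the positions of the cuts outside $F$. Given these, $\xi'$ ranges over a relatively open polytope of dimension $|F|-r'(F)$. For each $\xi'$, the splitting equations put $f$ in a subspace of codimension $d\,r'(F)$. So these polynomials $f$ form a semialgebraic set of dimension at most $\dim\mathcal P+|F|-t\,r'(F)$. We can therefore choose $f$ so that all its splittings with at most $s$ cuts satisfy $|F|\ge t\,r'(F)$.

Take such a splitting, and merge the shares of the thieves that are connected by $F$. This partitions $[0,1]$ into $k-r'(F)$ sets, with $q$ cuts, say. All these cuts are among the $\xi_e$, and all the lengths lie in $\frac1k\ZZ$. By the choice of $\xi$, each of the sets is a union of shares of $(w,\xi)$. The other $s-q$ edges of $\Gamma_w$ thus lie inside $k-r'(F)$ disjoint groups of thieves, and so have rank at most $r'(F)$. By the choice of $w$,
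$$s\le q+t\,r'(F)\le q+|F|\le s'.\qedhere$$
\end{proof}

Since $\{\chi\ge s\}$ is open, it remains to show that, with positive probability, $B$ is close to $f$ and has a splitting with pattern $w$.

Let $Q$ be the set of real circulations with $|h|\le1$. By Claim~\ref{hit} and Donsker's theorem, $\PP(y\in\Psi(Q))\ge1/2$ for all sufficiently small $y$ in the span of $\Lambda$. Here we use that the condition $y\in\Psi(Q)$ is closed, jointly in $y$ and the paths. Hence $\Psi(\eps Q)$ has positive volume with positive probability, and by scaling this probability does not depend on $\eps$.

Fix $\eta>0$, and take $\eps$ small. Then $|f|\le\eta$ on the windows $[\xi_e-\eps,\xi_e+\eps]$. Also, with positive probability, $\vol\Psi(\eps Q)>0$ and $|B_e(y)|\le\eta$ for all $e$ and $|y|\le\eps$. Let $\mathcal S$ be the set of functions $g$ that have a splitting with pattern $w$ within $\eps$ of $\xi$, and satisfy $|g-g(\xi_e)|\le\eta$ on the $e$-th window for every $e$. By $(*)$, $\PP(B\in\mathcal S)>0$.

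Choose $g_0\in\mathcal S$ such that $B\in\mathcal S$ and $\|B-g_0\|_\infty\le\eta$ with positive probability. We have $|\partial g_0(\xi)|=O(\eta)$. By the tree property, there is $y\in V^E$ with $\partial y=0$ and $|y_e+g_0(\xi_e)|=O(\eta)$. Hence there is a piecewise linear function $g$ that vanishes at $0$ and $1$, equals $y_e$ on the $e$-th window, and satisfies $\|g_0+g-f\|_\infty=O(\eta)$. The implied constants do not depend on $\eps$.

Adding $g$ preserves every splitting with pattern $w$ within $\eps$ of $\xi$. So for small $\eta$ we have $\PP(\chi(B+g)=s)>0$. By the Cameron--Martin theorem, $\PP(\chi(B)=s)>0$. This completes the proof of Theorem~\ref{limit}, and of part (3) of Theorem~\ref{main}. \qed

\section{Constructing patterns: Proof of Proposition~\ref{exist}}\label{constr}

For a connected subgraph $H$ of $\Gamma$, submodularity of the rank gives
\begin{equation}\label{sub}
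r(F)\ge r_H(F\cap H)+r_{\Gamma/H}(F\setminus H),\qquad\rho(F)\le\rho_H(F\cap H)+\rho_{\Gamma/H}(F\setminus H),
\end{equation}
with equality for $F=E$.

We use two kinds of \emph{blocks}. The word $P_j=1212\dots$ with $j$ cuts is sparse, primitive or dense according as $j<\theta$, $j=\theta$ or $j>\theta$. The word $C=123123\dots$ with $t+1$ cuts is primitive for $t\ne3$, because then $\lceil(t+1)/3\rceil<\theta$.

\subsection{Parts (i) and (iii)}

Write $s$ as a sum of $k-1$ integers in $[1,t]$ that differ by at most one, and take the corresponding blocks $P_j$. If $t$ is even, replace pairs $P_{\theta-1/2},P_{\theta+1/2}$ by copies of $C$ as long as possible. If $s<s_*$, all blocks are now sparse or primitive, and at least one is sparse. If $s>s_*$, the same holds with ``dense'' in place of ``sparse''. We start with a block that is not primitive and add the others one at a time.

Suppose that the current word is sparse. Let $u$ be its last letter, and let $v$ be another of its letters. Append the next block, identifying its initial $1$ with the final $u$. Rename the second occurrence of $1$, if there is one, as $v$, and the later occurrences as $u$. Give the other letters of the block new names.

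Contracting the old edges gives the block. By \eqref{sub}, a nonempty $F$ can have $\rho(F)\ge0$ only if the block is primitive and $F$ is the set of all new edges. In that case the letter $1$ occurs twice in the block. So $F$ is connected and has one more vertex than the block, which gives $\rho(F)=-\theta$. Thus the new word is sparse, and (i) follows.

Suppose next that the current word is dense. Some letter $v$ occurs twice in it. Replace its second occurrence by the next block, with the letter $2$ renamed as $v$ and the other letters new. If $H$ is the set of edges of the block, then $\Gamma/H$ is the old graph.

By \eqref{sub}, $E$ is a maximizer. The only other candidate is $F=E\setminus H$, and it needs equality in \eqref{sub}. But the trail from the first $v$ to the beginning of the block joins two different vertices of $H$ inside $F$. So contracting $H$ lowers the rank of $F$, the inequality is strict, and the new word is dense. The condition $|F|\le t\,r(F)$ holds in every block and is preserved by \eqref{sub}. This proves (iii).

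\subsection{Part (ii)}

By Euler's theorem, every connected loopless multigraph with at most two vertices of odd degree is the graph of a pattern. For a nonempty set $U$ of vertices spanning $e(U)$ edges, let $\phi(U)=e(U)-\theta(|U|-1)$. A graph with $k$ vertices and $\theta(k-1)$ edges is primitive exactly when $\phi(U)<0$ for all $2\le|U|<k$.

To \emph{pinch} a set $J$ of edges, subdivide each of them once and identify all the new vertices into a single vertex $z$. This preserves connectivity and the set of vertices of odd degree. For a nonempty set $U$ of old vertices, the new function $\phi'$ satisfies
\begin{equation}\label{pinch}
\begin{split}
\phi'(U)&=\phi(U)-\#\{e\in J:e\text{ has both ends in }U\},\\
\phi'(U+z)&=\phi(U)+\#\{e\in J:e\text{ meets }U\}-\theta.
\end{split}
\end{equation}
In particular, if $\theta$ is an integer, pinching $\theta$ edges that have no common vertex preserves primitivity. For $k=2$ we use $P_\theta$, and for $k=3$ we use $C$. For larger $k$ there are three cases. Note that $k$ is odd when $t$ is even.

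\medskip
\noindent\emph{The case of odd $t\ge5$.} In a primitive graph with $k\ge3$ all multiplicities are less than $\theta$, so no vertex meets all edges. An edge $uv$, an edge missing $u$ and an edge missing $v$ have no common vertex. Since $\theta\ge3$, we can extend them to a set of $\theta$ edges and pinch it. This takes us from $k$ to $k+1$.

\medskip
\noindent\emph{The case $t=2q\ge4$.} Here $\theta=q+1/2$, and we pass from $k$ to $k+2$. First pinch $q$ edges, not all parallel, to a vertex $z$. By \eqref{pinch}, $\phi'(U)\le-1/2$ whenever $|U|\ge2$, with equality for the whole vertex set. Let $uv$ be one of the pinched edges. Let $e$ be an unpinched edge that misses the common vertex of the pinched edges, if they have one. Now pinch $q+1$ edges, including $uz$, $zv$ and $e$.

By \eqref{pinch}, the result is primitive provided that $\phi'(U)\le-1$ for every proper vertex set $U$ of the intermediate graph that meets these three edges. If $z\notin U$, then $u,v\in U$, and $\phi'(U)\le\phi(U)-1\le-1$. If $z\in U$ and $|U|\ge3$, then $\phi'(U)\le\phi(U-z)-1/2\le-1$. Otherwise $U$ consists of $z$ and an end of $e$, and $\phi'(U)\le q-1-\theta<-1$.

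\medskip
\noindent\emph{The case $t=2$.} For $k=5$ use the word $1324152$, whose graph is $K_{2,3}$. For $k=7$ use $1435126372$. Its graph is simple, has minimum degree two, and contains no triangle and no $K_{2,3}$. So sets of $2,3,4,5,6$ vertices span at most $1,2,4,5,7$ edges, as required.

Suppose that we have a primitive graph with $k\ge7$ and maximum degree at most $4$. It is simple, has no bridge, and has average degree less than $3$. Hence some vertex $z$ has exactly two neighbors $u,v$. There are at least $9$ edges, so some edge $u'v'$ misses $u$ and $v$, and hence also $z$. Subdivide $uz$ and $zv$ by new vertices $y_1,y_2$, and replace $u'v'$ by $u'z$ and $zv'$. The new graph is simple, has maximum degree at most $4$, and has the same vertices of odd degree. It has two more vertices and three more edges.

Let $U'$ be a minimal vertex set in it with $|U'|\ge2$ and $\phi'(U')\ge0$. It spans a subgraph of minimum degree at least two. Put $U=U'\setminus\{z,y_1,y_2\}$. If $z\notin U'$, then $U'=U$ and $\phi'(U')\le\phi(U)<0$. If $U'$ contains $z$ and at most one of $y_1,y_2$, then $|U|\ge2$ and again $\phi'(U')\le\phi(U)<0$. So $U'$ contains $z,y_1,y_2,u,v$, and $\phi'(U')\le\phi(U+z)$. This forces $U'$ to be the whole vertex set. Thus the new graph is primitive.

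\subsection{Part (iv)}

Here $\theta=2$. Let $w$ have $2k-2$ cuts and $\mu=0$. As observed in \cite{AEPT}, some thief gets only one of the $2k-1$ intervals. This vertex has degree at most two. Deleting it leaves a set $H$ of at least $2(k-2)$ edges, of rank at most $k-2$. So $\emptyset\subsetneq H\subsetneq E$ is a chain of maximizers, and $\lambda\ge2$. If $k=4$, then $H$ has at least four edges on three vertices. Two of them are parallel and form another maximizer, so $\lambda\ge3$.

The words $12131$ and $1213141$ have $\mu=0$, and $\lambda=2$ and $\lambda=3$, respectively. For $k\ge5$, start with the primitive graph $K_4$ and repeatedly pinch two disjoint edges. Such edges exist because the graph stays simple and is not a star or a triangle. We obtain a primitive graph $H$ on $k-1$ vertices, exactly four of which have odd degree. Join a new vertex to two of these four. The resulting graph has an Euler trail. The two new edges alone have $\rho=-2$, so by \eqref{sub} we have $\mu=0$ and the maximizers are $\emptyset$, $H$ and $E$. Thus $\lambda=2$. \qed

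\section{Concluding remarks and open problems}

For fixed $k,t,s$, we have determined the order of magnitude of $\PP(X(k,t,m)=s)$ in all cases, and we have proved an asymptotic formula unless $t=3$, $k\ge3$ and $s=2k-2$.

\begin{itemize}
\item In the exceptional case, does the probability multiplied by the power of $\log m$ from Theorem~\ref{three} converge? Our proof of Lemma~\ref{conc} uses primitivity, and does not apply there.
\item The constants \eqref{c2} can sometimes be evaluated for $k>2$ as well. For $k=3$ and $t=2$, the only primitive pattern is $1231$, with $A_w=2\sqrt3/\pi$ and $\gamma_w=4/(\sqrt3\pi)$. Hence $\PP(X(3,2,m)=3)\sim3/\log m$.
\item We know no closed formula for the law of $\chi(B)$ when it is not a point mass. For two thieves the first such case is $t=4$, where the possible values are $3$ and $4$. It would also be interesting to find the rate of convergence in Theorem~\ref{limit}.
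\end{itemize}

\end{document}
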